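\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\proj}{{\bf P}}
\newcommand{\C}{{\bf C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}

\begin{document}

\title{Secant Flips in Higher Dimension and for Canonical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14E30, 14N07, 14H60}
\maketitle

\section{Introduction.}
Let $X\subset\proj^N$ be a smooth complex projective variety of dimension $n$, embedded by a complete linear series $|L|$. Let $X^{[j]}$ be the Hilbert scheme of $j$ points, and let $\Sigma_j$ be the secant variety swept out by the spans of $j$ points, so that $\Sigma_1=X$. Put $X_0=\proj^N$ and $X_1=\mbox{bl}(\proj^N,X)$. With $H$ and $E$ the hyperplane and exceptional classes on $X_1$, put
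$$D_s=sH-(s-1)E .$$
For a curve of large degree, the models of $X_1$ on which these classes become ample fit into the following pattern.

\begin{definition}
A {\it secant diagram of length $k$} for $X$ is a chain of birational contractions of projective varieties
$$X_0=Y_1\leftarrow X_1\rightarrow Y_2\leftarrow X_2\rightarrow\cdots\rightarrow Y_k\leftarrow X_k$$
in which the $X_j$ are smooth and, for $1\le j\le k$:

(i) Both maps to $Y_j$ are isomorphisms away from a copy of $X^{[j]}$. Over $X^{[j]}$ they are projective bundles $\Pi_j^-=\proj(\cN_j^-)\subset X_{j-1}$ and $\Pi_j^+=\proj(\cN_j^+)\subset X_j$, where $\rk\cN_j^-=j$ and $\rk\cN_j^+=N+1-(n+1)j\ge2$.

(ii) $\Pi_j^-$ is the strict transform of $\Sigma_j$. The blow-ups along $\Pi_j^-$ and $\Pi_j^+$ coincide, with exceptional divisor $\Theta=\Pi_j^-\times_{X^{[j]}}\Pi_j^+$ and $\cO_\Theta(\Theta)=\cO(-1,-1)$.

(iii) $D_s$ is ample on $X_j$ for $j<s<j+1$.
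\end{definition}

Here $\proj(\cdot)$ is the space of lines. Note that $\proj^N-\Sigma_j$ is an open subset of $X_j$, and that $X_1,\dots,X_k$ are isomorphic in codimension one.

\begin{theorem}[Thaddeus \cite{T1}]
A curve $C$ of genus $g\ge2$, embedded by $|K_C+D|$ with $\deg D>2k$, has a secant diagram of length $k$.
\end{theorem}

Bertram \cite{B} showed that the steps of this diagram are log flips, and he proposed two ways of going further. He asked whether sufficiently positive embeddings of higher dimensional varieties have such diagrams, and how much positivity is needed. Guided by the theorems of Noether and Petri, he also suggested that curves of small degree should have flips which stable pairs do not supply. The basic case is the canonical curve, about which Thaddeus' theorem says nothing. This paper treats both problems.

\begin{theorem}\label{A}
Let $P$ be a line bundle on $X$ whose sections separate all subschemes of length $k+2$, and suppose that $L-K_X-(n+3)P$ is nef and big. Then $X$ has a secant diagram of length $k$ if and only if $n\le2$ or $k\le3$. If $n\ge3$ and $k\ge3$, then $D_4$ defines a contraction of $X_3$ which has both $\proj^3$ and $\proj^5$ among its fibers.
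\end{theorem}

For example, let $A$ be very ample on an arbitrary surface, and take $P=(k+1)A$. Then $K_X+dA$ gives a secant diagram of length $k$ once $d>5(k+1)$.

For canonical curves, the hypothesis concerns bundles of all ranks. Given $c>0$, consider the condition
$$(*)_c:\quad h^0(G)\le\rk G+\frac{\deg G}{c}\ \ \mbox{for all semistable $G$ on $C$ with }0\le\mu(G)\le c .$$

\begin{theorem}\label{B}
If $k\ge1$ and $C$ satisfies $(*)_{5k+5}$, then the canonical curve $C\subset\proj^{g-1}$ has a secant diagram of length $k$. The condition holds in each of these cases:

(a) $C$ has a conformal metric whose first nonzero Laplace eigenvalue satisfies $\lambda_1\cdot\mbox{\rm Area}\ge40\pi(k+1)$.

(b) $\mbox{\rm End}(\mbox{\rm Jac}\,C)={\bf Z}$, and the gonality of $C$ is at least $50(k+1)^2$.
\end{theorem}

A canonical curve has no diagram of length $\ge g/2$, by (i). The theorems of Noether and Petri might suggest that the maximal length is a function of the Clifford index. This is not so:

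\begin{theorem}\label{C}
(a) For large $g$, the general canonical curve of genus $g$ has a secant diagram of length $\lfloor g/54\rfloor$.

(b) Let $C$ be a smooth curve of genus $g\ge26$ which generates the Picard group of a K3 surface. Then every secant diagram for $C\subset\proj^{g-1}$ has length at most $\sqrt{2g-2}+1$.
\end{theorem}

The curves in (b) are Brill--Noether general \cite{La}, and the very general ones have $\mbox{End}(\mbox{Jac}\,C)={\bf Z}$ \cite{CG}. So the quadratic order in Theorem~\ref{B}(b) is optimal, as is the linear order in Theorem~\ref{C}(a).

Bertram also asked for the least ratio $a/b$ such that $aH-bE$ is effective, when $\deg D<2g-2$. We obtain its order of magnitude.

\begin{corollary}\label{D}
Let $C$ be any curve of sufficiently large genus $g$, embedded by $|K_C+D|$ with $D\ge0$ and $\deg D<2g-2$. Then
$$1+\frac{2}{3g}\ \le\ \inf\left\{\frac ab\ :\ a,b>0,\ aH-bE\mbox{ is effective}\right\}\ \le\ 1+\frac{55}{g}.$$
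\end{corollary}

Section 2 proves Theorem~\ref{A} without moduli of sheaves. We compactify $H^0(L)^*$ by a scheme of isotropic subspaces, whose $\C^*$-fixed loci turn out to be Hilbert schemes. The idea of varying a $\C^*$-quotient of a Grassmannian of graphs comes from \cite{T3}, and the use of catalecticant matrices to detect finite subschemes is familiar from \cite{BB}.

Section 3 builds the canonical diagram from pairs with trivial determinant. The local analysis follows \cite{T1}. However, the pairs lie outside the range of Bradlow stability, so projectivity needs a new argument. Ours is modeled on the tilting of coherent systems in \cite{FN} and on the positivity lemma of \cite{BM}, though it uses neither. Section 4 decides when the hypothesis holds, and \S5 shows that all our flips are log flips.

\head{Earlier Work} Vermeire \cite{V1,V2} constructed the first two flips in any dimension under hypotheses on syzygies. His first flip applies to canonical curves of Clifford index at least $3$. Longer chains have been obtained from Bridgeland stability on particular surfaces: by Arcara and Bertram \cite{AB} for K3 surfaces of Picard rank one, and by Martinez \cite{M} for Veronese surfaces. In that K3 case the models are known to be smooth and related by standard flips \cite{FMOS,Ar}. For arbitrary surfaces, \cite{BFPS} studies the nef cone of $X_1$, and \cite{CLPS} studies the singularities and syzygies of the $\Sigma_j$.

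\section{Isotropic Subspaces.}
Keep the hypotheses of Theorem~\ref{A}, and put $Q=L-2P$. Kawamata--Viehweg vanishing gives
\begin{equation}\label{KV}
H^i(X,Q-lP)=0\quad\mbox{for }i>0,\ l\le n+1 .
\end{equation}
So $Q-P$ is $0$-regular with respect to $P$, hence globally generated. Therefore $Q$ and $P+Q$ also separate subschemes of length $k+2$. Let
$$V=H^0(L)^*,\qquad W=H^0(P),\qquad W'=H^0(P+Q)^* .$$
Each $q\in H^0(Q)$ defines a skew form on $W\oplus W'$:
$$\langle(u,\phi),(v,\psi)\rangle_q=\phi(qv)-\psi(qu).$$

\begin{definition}
$M\subset\mbox{Gr}(\dim W,W\oplus W')$ is the closed subscheme of subspaces which are isotropic for all of these forms.
\end{definition}

The graph of the catalecticant map $W\to W'$ of any $p\in V$ lies in $M$. This embeds $V$ in $M$, and we let $\overline V$ be the closure.

Let $\C^*$ act by $t(u,\phi)=(u,t\phi)$, and put
$$\alpha(\Gamma)=\dim(\Gamma\cap W'),\qquad\beta(\Gamma)=\dim\mbox{pr}_{W'}(\Gamma).$$
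Then $\alpha\le\beta$, with equality exactly at the fixed points, where we call the common value the {\it index}. The action is free elsewhere. The limits of $t\Gamma$ as $t\to0$ and $t\to\infty$ have indices $\alpha(\Gamma)$ and $\beta(\Gamma)$. These are also the least and greatest weights in the Pl\"ucker vector of $\Gamma$.

\begin{lemma}\label{koszul}
Let $U\subset W$ generate $I(P)$, where $I$ is the ideal of a finite or empty subscheme $Z$. Put $U'=H^0(I(P+Q))$ and $R=\ker(U\otimes\cO_X\to I(P))$.

(a) $U\otimes H^0(Q)\to U'$ is surjective, and $R(Q)$ is globally generated.

(b) The symmetric square $S^2I(L)$ has no higher cohomology, and $H^0(S^2I(L))$ is the quotient of $U\otimes U'$ by the span of the elements $u\otimes qv-v\otimes qu$.
\end{lemma}

\pf Let $R'$ be the kernel of the first map in the exact sequence
$$\wedge^2U\otimes\cO_X\to U\otimes I(P)\to S^2I(2P)\to0 .$$
The Koszul complex of $U$ gives two complexes which are exact off $Z$:
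$$\cdots\to\wedge^3U\otimes\cO(-2P)\to\wedge^2U\otimes\cO(-P)\to R\to0,$$
$$\cdots\to\wedge^4U\otimes\cO(-2P)\to\wedge^3U\otimes\cO(-P)\to R'\to0 .$$
Sheaves supported on $Z$ have no higher cohomology. So \eqref{KV} and the usual chase show that $H^i(R(Q-lP))=H^i(R'(Q-lP))=0$ for $i>0$ and $l\le i$.

Taking $l=i$ shows that $R(Q)$ is $0$-regular, hence globally generated. Taking $l=0$ gives the rest of (a), and shows that $I(P+Q)$ has no higher cohomology. It also shows that the image of $\wedge^2U\otimes\cO(Q)$ in $U\otimes I(P+Q)$ has no higher cohomology, and that its sections come from $\wedge^2U\otimes H^0(Q)$. This gives (b). \qed

\begin{lemma}\label{fixed}
For $j\le k+1$, the fixed points of index $j$ in $M$ are the subspaces
$$\Gamma_Z=H^0(I_Z(P))\oplus H^0(\cO_Z(P+Q))^*,\qquad Z\in X^{[j]} .$$
\end{lemma}

\pf These subspaces are isotropic. Conversely, let $U\oplus\Phi\in M$, where $\mbox{codim}\,U=\dim\Phi=j$. The base scheme $Z$ of $U$ contains no subscheme of length $j+1$, since that would impose $j+1$ conditions on $W$. So $Z$ is finite of length at most $j$. Isotropy and Lemma~\ref{koszul}(a) say that $\Phi$ annihilates $H^0(I_Z(P+Q))$. Hence $Z$ has length exactly $j$, and $U\oplus\Phi=\Gamma_Z$. \qed

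\medskip

The proof shows that $H^0(I_Z(P))$ generates $I_Z(P)$, so Lemma~\ref{koszul} applies to all these $Z$. Write $\omega_Z=\Hom_\C(\cO_Z,\C)$, and define
$$\cN_Z^+=H^0(S^2I_Z(L))^*,\qquad\cN_Z^-=(S^2_{\cO_Z}\omega_Z)^* .$$

\begin{lemma}\label{tangent}
The Zariski tangent space to $M$ at $\Gamma_Z$ is
$$\cN_Z^+\oplus\Hom(I_Z,\cO_Z)\oplus\cN_Z^-,$$
with weights $1,0,-1$. The points of $M$ which tend to $\Gamma_Z$ as $t\to0$ form the vector space $\cN_Z^+$. Those which tend to it as $t\to\infty$ form $\cN_Z^-$.
\end{lemma}

\pf Write $\Gamma_Z=U\oplus\Phi$, and trivialize $P$ and $Q$ near $Z$. Then $W/U=\cO_Z$, $\Phi=\omega_Z$ and $W'/\Phi=U'^*$. A linear map $f:U\oplus\Phi\to\cO_Z\oplus U'^*$ is tangent to $M$ if and only if $\langle fx,y\rangle_q+\langle x,fy\rangle_q=0$ for all $q$ and all $x,y\in\Gamma_Z$.

The part of weight $1$ is a map $f_+:U\to U'^*$. The condition on it is $f_+(u)(qv)=f_+(v)(qu)$. By Lemma~\ref{koszul}(b), this says that $f_+\in\cN_Z^+$.

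The part of weight $-1$ is a map $f_-:\omega_Z\to\cO_Z$. The condition on it is $\phi(qf_-\psi)=\psi(qf_-\phi)$. As $q$ runs through all of $\cO_Z$, this says that the bilinear form $\phi(f_-\psi)$ is symmetric and $\cO_Z$-balanced. That is, $f_-\in\cN_Z^-$.

The part of weight $0$ is a pair $f_1:U\to\cO_Z$, $f_2:\Phi\to U'^*$ satisfying $f_2(\phi)(qu)=-\phi(qf_1u)$. By Lemma~\ref{koszul}(a), $f_1$ determines $f_2$. Moreover $f_2$ exists if and only if the induced map $U\otimes\cO(Q)\to\cO_Z$ kills $H^0(R(Q))$. As $R(Q)$ is globally generated, this means that $f_1$ comes from $\Hom(I_Z,\cO_Z)$.

Finally, the subspaces in the Grassmannian which tend to $\Gamma_Z$ are
$$\{(u,\phi):u\in U,\ \phi\equiv f_+u\bmod\Phi\}\quad\mbox{and}\quad\{(u,\phi):\phi\in\Phi,\ u\equiv f_-\phi\bmod U\}.$$
They are isotropic exactly when the linear conditions above hold. \qed

\medskip

Taking $Z=\emptyset$ shows that $V$ is the open set $\{\alpha=0\}$. The colength of $I_Z^2$ jumps on the Hilbert scheme of a surface. It is therefore important that the symmetric square is what appears in $\cN_Z^+$.

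\begin{lemma}\label{planar}
Let $Z$ have length $j\le k+1$, and suppose $n\le2$ or $j\le3$. Then $\dim\cN_Z^-=j$ and $\dim\cN_Z^+=N+1-(n+1)j$.
\end{lemma}

\pf By Lemma~\ref{koszul}(b), $\dim\cN_Z^+=\chi(S^2I_Z(L))$. So the formulas are clear if $Z$ is reduced or $n=1$.

Let $n=2$. The universal ideal has a locally free resolution of length one, which restricts to a resolution $0\to F_1\to F_0\to I_Z\to0$ for each $Z$. The complexes
$$0\to\wedge^2F_1\to F_1\otimes F_0\to S^2F_0,\qquad0\to\wedge^2F_0^*\to F_0^*\otimes F_1^*\to S^2F_1^*$$
have cokernels $S^2I_Z$ and $S^2\omega_Z$, and they are exact off $Z$. They have length two on a smooth surface, so they are resolutions by the acyclicity lemma. Hence $\chi(S^2I_Z(L))$ and the length of $S^2\omega_Z$ are constant on the connected variety $X^{[j]}$.

Let $n\ge3$ and $j\le3$. At each point of $Z$ there are formal coordinates in which $I_Z=J+(z_3,\dots,z_n)$ with $J\subset\C[[z_1,z_2]]$. The space $\cN_Z^-$ is intrinsic to $Z$, so it has dimension $j$. Passing from $J$ to $I_Z$ raises the total colength of the square by $(n-2)j$. It does not change the kernel of the map from the symmetric square to the square. Indeed, that kernel is $\mbox{Tor}_2(\cO_Z,\cO_Z)$ modulo products from $\mbox{Tor}_1$, and the new variables only tensor the Tor algebra with an exterior algebra generated in degree one. The formula for $\cN_Z^+$ thus follows from the surface case. \qed

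\head{Proof of Theorem~\ref{A}} Suppose first that $n\le2$ or $k\le3$. For $j\le k$, the Hilbert scheme $X^{[j]}$ is then smooth and irreducible of dimension $nj$.

If $Z$ is reduced and $p$ is general in its span, then the graph of $tp$ tends to $\Gamma_Z$ as $t\to\infty$. So all fixed points of index at most $k$ lie in $\overline V$, which has dimension $N+1$. By Lemmas~\ref{tangent} and~\ref{planar}, the tangent space to $M$ at these points also has dimension $N+1$. Thus $M$ is smooth and equal to $\overline V$ near them. Every point with $\alpha\le k$ flows to one of them, so the open set $\{\alpha\le k\}\subset M$ is smooth and contained in $\overline V$. Its fixed locus of index $j$ is smooth and is the bijective image of $X^{[j]}$, hence is isomorphic to $X^{[j]}$.

Now shift the weights of the Pl\"ucker linearization on $\overline V$ by a rational number $s$. The resulting projective GIT quotients are
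$$X_j=\{\alpha\le j<\beta\}/\C^*\ \ (j<s<j+1),\qquad Y_j=\{\alpha\le j\le\beta\}/\!/\C^*\ \ (s=j).$$
For $j\le k$, the semistable loci are smooth, and $X_j$ is smooth because the action is free. At the wall $s=j$, the fixed locus $X^{[j]}$ has normal bundle $\cN_j^+\oplus\cN_j^-$, with weights $\pm1$. In this situation the maps $X_{j-1}\to Y_j\leftarrow X_j$ are isomorphisms off the fixed locus and are the bundles $\proj(\cN_j^\mp)$ over it. Moreover the two blow-ups agree, as in (ii). See \cite[\S4]{T2}.

We have $X_0=\proj(V)$. For reduced $Z$, the general points of the span of $Z$ fill an open subset of $\proj(\cN_Z^-)$. So the irreducible variety $\Pi_j^-$ is the strict transform of $\Sigma_j$. In particular $X_1$ is the blow-up along $X$. Lemma~\ref{koszul}(b), applied to $k+1$ reduced points, gives $N+1\ge(n+1)(k+1)$. So $\rk\cN_j^+\ge2$.

The linearization descends to a class which is ample on $X_j$ for $j<s<j+1$. The Pl\"ucker coordinates of weight $i$ restrict to $i\times i$ minors on $V$, so this class is $sH$ on $X_0$. In the same way it has degree $s-1$ on lines in the fibers of $E=\Pi_1^+$. So it is $D_s$, and the diagram is complete.

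Finally, let $n\ge3$ and $k\ge3$. The construction with $k=3$ gives $X_3$, and $D_4$ is pulled back from an ample class on the quotient $Y_4$. By Lemmas~\ref{fixed} and~\ref{tangent}, the nontrivial fibers of $X_3\to Y_4$ are the spaces $\proj(\cN_Z^-)$ for $Z\in X^{[4]}$. For reduced $Z$ this is $\proj^3$. For $\cO_Z=\C[x_1,x_2,x_3]/(x_1,x_2,x_3)^2$, the module $\omega_Z$ has a basis $e_0,\dots,e_3$ with $x_ie_l=\delta_{il}e_0$. In $S^2\omega_Z$ we have $e_0e_l=(x_ie_i)e_l=e_i(x_ie_l)=0$, choosing $i\ne l$. The six products of $e_1,e_2,e_3$ are minimal generators, so they form a basis. This fiber is $\proj^5$.

In any secant diagram of length at least $4$, the variety $X_3$ is the ample model of $D_{7/2}$, so it is ours. It has Picard number two, and its two contractions are given by $D_3$ and $D_4$. The first is an isomorphism at a general point of $\Sigma_4$, and the second has a fiber $\proj^5$. Neither can be the map to $Y_4$ required by (i) and (ii). \qed

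\section{Pairs with Trivial Determinant.}
In this section $c=5(k+1)$, and $C$ satisfies $(*)_c$. Semistable bundles of negative slope have no sections. Adding up Harder--Narasimhan factors therefore gives
\begin{equation}\label{BN}
h^0(G)\le\rk G+\frac{\deg G}{c}\quad\mbox{if all Harder--Narasimhan slopes lie in }[-c,c].
\end{equation}
In particular, a line bundle of degree less than $c$ has at most one section. So the gonality is at least $c$, and $g\ge2c-3$. We write $C_j$ for $C^{[j]}$.

A {\it pair} $(F,\sigma)$ is a rank two bundle with trivial determinant, together with a nonzero section. If $Z_\sigma$ is the divisor of zeroes of $\sigma$, then $F$ is an extension of $\cO(-Z_\sigma)$ by $\cO(Z_\sigma)$.

\begin{definition}
For $0\le j\le k$, a pair is {\it $j$-stable} if

(S1) $\deg Z_\sigma\le j$, and

(S2) there is no map $q:F\to\cO(Z)$ with $Z\ge0$, $\deg Z\le j$ and $q(\sigma)=1$.

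\noindent A {\it family} over $T$ is a bundle with section $(\cF,\sigma)$ on $C\times T$, with $j$-stable fibers, such that $\det\cF$ is the pull-back of a line bundle $\lambda$ on $T$.
\end{definition}

By (S1), all slopes of a $j$-stable $F$ lie in $[-j,j]$.

\head{Positivity} The next two results take the place of geometric invariant theory.

\begin{lemma}\label{key}
Let $j\le s\le j+1$, and let $(F_i,\sigma_i)$ be finitely many $j$-stable pairs. Let $f:\bigoplus F_i\to G$ be a surjection onto a bundle with $\mu_{\max}(G)<c$, and let $V\subset H^0(G)$ be the span of the $f(\sigma_i)$. Then
$$\delta(G,V):=2s\dim V-s\rk G-\deg G\le0 .$$
\end{lemma}

\pf We induct on the number of pairs. If $V=0$, the claim holds because all slopes of $G$ are at least $-j$. Otherwise we may assume $f(\sigma_1)\ne0$.

We are free to add to $f|_{F_1}$ a map $x\mapsto(x\wedge\sigma_1)u$ with $u\in V$. This does not change the $f(\sigma_i)$. So the image still contains the subsheaf generated by $V$, and $f$ remains surjective. Choose $u$ so that $I=f(F_1)$ has the least possible rank.

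Define $G_1\subset G$ by letting $G_1/I$ be the step of the Harder--Narasimhan filtration of $G/I$ which comprises the torsion and the slopes $\ge c$. Then $G/G_1$ is a bundle with all slopes less than $c$, and it is a quotient of $\bigoplus_{i>1}F_i$. Since $\delta$ is additive, it suffices to show that $\delta_1=\delta(G_1,V\cap H^0(G_1))$ is at most $0$. Write $r=\rk G_1$, $d=\deg G_1$ and $v=\dim(V\cap H^0(G_1))$.

If $I$ has rank one, then $\deg I\ge j+1\ge s$ by (S2), so $d\ge s+c(r-1)$. If $I$ has rank two, then $I\cong F_1$, so $d\ge c(r-2)$. In both cases $d\ge0$, and the slopes of $G_1$ lie in $[-j,c)$. By \eqref{BN} and $s\le c/5$,
$$\delta_1\le sr-\Big(1-\frac{2s}c\Big)d\le\frac{cr-3d}5 .$$
So we may assume $3d<cr$. The lower bounds on $d$ then force $r=\rk I\le2$. Hence $d<c$, and $v\le r$ by \eqref{BN}. If $r=1$, then $\delta_1\le s-d\le0$. If $r=2$ and $v\le1$, then $\delta_1\le-d\le0$.

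It remains to exclude $r=v=2$. Regard $F_1$ as a subsheaf of $G_1$, and choose $u\in V\cap H^0(G_1)$ independent of $\sigma_1$. Line subbundles of $G$ have degree less than $c$, hence at most one section, so $u\wedge\sigma_1\ne0$. Also $h^0(\det G_1)=1$, since $d<c$. So we can scale $u$ to make $u\wedge\sigma_1$ the image of $1\in H^0(\det F_1)$. Then $x-(x\wedge\sigma_1)u$ has zero wedge product with $\sigma_1$ for every $x\in F_1$. This modification of $f|_{F_1}$ has rank one, contrary to our choice. \qed

\begin{proposition}\label{nef}
For a family of $j$-stable pairs over a smooth projective curve $B$, and for $j\le s\le j+1$, we have $c_2(\cF)-s\deg\lambda\ge0$.
\end{proposition}

\pf Fix a very negative line bundle $\eta_0$ on $B$. Put $\eta=\eta_0(-A)$, where $A$ is a reduced divisor of large degree. Then $p_{C*}(\cF\otimes\eta)=0$, and $G_\eta=R^1p_{C*}(\cF\otimes\eta)$ is a bundle on $C$. Grothendieck--Riemann--Roch gives
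$$\rk G_\eta=-2\chi(\eta)-\deg\lambda,\qquad\deg G_\eta=c_2(\cF).$$

Let $A'$ be a reduced divisor of much larger degree. The sequence
$$0\to\eta\to\eta(A')\to\eta(A')|_{A'}\to0$$
gives a surjection $\bigoplus_{y\in A'}\cF_y\to G_\eta$. The sections $\sigma_y$ span the image $V$ of
$$H^1(B,\eta)\stackrel{\sigma}{\longrightarrow}H^1(C\times B,\cF\otimes\eta)=H^0(G_\eta).$$
This map is injective for $\deg A\gg0$. Indeed, $\cF/\sigma\cO$ is flat over $B$, so its direct image on $B$ is locally free and has no sections after twisting by $\eta$. Thus $\dim V=-\chi(\eta)$, and
$$\delta(G_\eta,V)=s\deg\lambda-c_2(\cF).$$
By Lemma~\ref{key}, it suffices to show that $\mu_{\max}(G_\eta)<c$ when $\deg A\gg0$.

The kernel of $G_\eta\to G_{\eta_0}$ is $\bigoplus_{y\in A}\cF_y$, whose slopes are at most $j$. So $\deg T-j\rk T$ is bounded above for subsheaves $T\subset G_\eta$, independently of $A$. Since $c>j$, the semistable subsheaves of slope $\ge c$ have bounded rank and degree. They therefore belong to a fixed bounded family of semistable bundles of slope $\ge c$. For $T$ in this family, $\Hom(T,\cF_y)=0$ for all $y$. Hence $R^1p_{B*}(T^*\otimes\cF)$ is locally free, and the two Leray spectral sequences give
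$$\Hom(T,G_\eta)=H^0\big(B,R^1p_{B*}(T^*\otimes\cF)\otimes\eta\big).$$
For $\deg A\gg0$, this vanishes for all such $T$ at once. \qed

\head{Moduli} Let $w:F\to\cO$ be the map $x\mapsto x\wedge\sigma$. A map $F\to\cO(Z)$ which kills $\sigma$ is a section of $\cO(Z+Z_\sigma)$. So, for $Z\ge0$ with $\deg(Z+Z_\sigma)<c$,
\begin{equation}\label{wedge}
\mbox{every map }F\to\cO(Z)\mbox{ which kills $\sigma$ is a multiple of }w .
\end{equation}
Given (S1), condition (S2) thus says that $\dim\Hom(F,\cO(Z))=1$ for all $Z\in C_j$. So $j$-stability is open, and the $j$-stable pairs form an algebraic stack of finite type.

This stack is the quotient by $\C^*$ of the stack of pairs with trivialized determinant. The deformations of the latter are governed by the complex
$${\mathcal T}=[\,{\mathcal E}nd_0F\stackrel{\sigma}{\longrightarrow}F\,]$$
in degrees $0$ and $1$. Its kernel is $\cO(2Z_\sigma)$ and its cokernel is torsion. Its Euler characteristic is $1-g$. So its hypercohomology groups have dimensions $1,g,0$, and the stack is smooth.

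If $\varphi$ is an automorphism of a $j$-stable pair, then $\varphi-1$ factors through a map $\cO(-Z_\sigma)\to F$. This map lands in $\cO(Z_\sigma)$, since otherwise $F$ would split, against (S2). So the automorphisms are the maps $x\mapsto x+t\,w(x)\sigma$ with $t\in\C$. In a family they form the additive group of $\lambda^{-1}$. Removing them by rigidification \cite[Appendix A]{AOV}, we obtain a smooth algebraic space $X_j$ of dimension $g-1$. We do not yet know that it is separated.

The stack is a gerbe over $X_j$, so families exist \'etale locally on $X_j$. The additive group has no characters, so the line bundles $\lambda$ and
$$\xi=(\det R\Gamma(C,\cF))^{-1}\otimes\lambda^{1-g}$$
descend to $X_j$. Every map from a smooth projective curve $B$ to $X_j$ comes from a family, since the obstruction lies in $H^2(B,\lambda^{-1})=0$. For such a family $\deg\xi=c_2(\cF)$. So Proposition~\ref{nef} says:
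\begin{equation}\label{nef2}
\xi-s\lambda\mbox{ is nonnegative on all complete curves in }X_j,\mbox{ for }j\le s\le j+1 .
\end{equation}

A bijective morphism from a smooth variety to $X_j$ is \'etale, being an injective map of complex manifolds of equal dimension. It is therefore an isomorphism. The $0$-stable pairs are the nonsplit extensions of $\cO$ by $\cO$. Hence $X_0=\proj(H^1(\cO))=\proj^{g-1}$, with $\lambda=-H$ and $\xi=0$.

\head{The Two Centers} Let $1\le j\le k$, and let $\cZ\subset C\times C_j$ be the universal divisor. Define bundles on $C_j$, of ranks $j$ and $g-2j$, by
$$\cN_Z^-=H^0(\cO(-Z)|_Z),\qquad\cN_Z^+=H^1(\cO(2Z)).$$
The first classifies extensions of $\cO(Z)$ by $\cO(-Z)$, together with a lift $\sigma$ of the section $1$. The class of such an extension is $\sigma|_Z$. The second classifies extensions in the opposite order, and there we take $\sigma=1\in H^0(\cO(Z))$. So $\Pi^\pm=\proj(\cN^\pm)$ carry tautological families:
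$$\Pi^-:\quad0\to\cO(-\cZ)\otimes\cO(1)\to\cF\stackrel{q}{\to}\cO(\cZ)\to0,$$
$$\Pi^+:\quad0\to\cO(\cZ)\to\cF\to\cO(-\cZ)\otimes\cO(-1)\to0 .$$
Let $\kappa$ be the push-forward of $-\cZ^2$ to $C_j$. These sequences show that
\begin{equation}\label{restrict}
\lambda=\cO(\mp1)\quad\mbox{and}\quad\xi-s\lambda\equiv\kappa+(j-s)\lambda\quad\mbox{on }\Pi^\pm .
\end{equation}

\begin{lemma}\label{centers}
(a) $\Pi^+$ maps bijectively to the set of $j$-stable pairs which are not $(j-1)$-stable.

(b) $\Pi^-\to X_{j-1}$ is an injective immersion, with normal bundle $\cN^+\otimes\cO(-1)$. Its image is the set of $(j-1)$-stable pairs which are not $j$-stable.

(c) $\kappa$ is ample.
\end{lemma}

\pf (a) The pairs in question are the $j$-stable ones with $\deg Z_\sigma=j$. When $\deg Z_\sigma=j$, a map $q$ as in (S2) must have $Z=Z_\sigma$, so it is a splitting. Thus (S2) says exactly that the extension is nonsplit.

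(b) A pair from $\Pi^-$ has $Z_\sigma\le Z$ and $\sigma|_Z\ne0$, so $\deg Z_\sigma<j$. Suppose $q':F\to\cO(Z')$ satisfies $q'(\sigma)=1$, with $\deg Z'\le j$. Apply \eqref{wedge} to $q-q':F\to\cO(Z+Z')$, to get $q'=q+tw$. So $q$ takes values in $\cO(Z')$. Since $q$ is onto $\cO(Z)$, this forces $Z=Z'$. Hence the pair is $(j-1)$-stable. It also determines $Z$, and it determines $q$ up to an automorphism of the pair. This proves injectivity.

Conversely, a $(j-1)$-stable pair which is not $j$-stable has a map $q$ with $\deg Z=j$. This map is surjective by $(j-1)$-stability, so the pair comes from $\Pi^-$.

Deformations within $\Pi^-$ are governed by the subcomplex ${\mathcal T}'\subset{\mathcal T}$ whose first term consists of the endomorphisms preserving $\ker q$. The quotient is $\cO(2Z)$ in degree $0$. The differential of ${\mathcal T}'$ is generically surjective because $q(\sigma)\ne0$, so ${\bf H}^2({\mathcal T}')=0$. The endomorphism $x\mapsto w(x)\sigma$ does not preserve $\ker q$, so ${\bf H}^0({\mathcal T})\to H^0(\cO(2Z))=\C$ is an isomorphism. We obtain
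$$0\to{\bf H}^1({\mathcal T}')\to{\bf H}^1({\mathcal T})\to H^1(\cO(2Z))\to0 .$$
Dividing by $\C^*$, we see that the map is an immersion with normal space $\mbox{Ext}^1(\ker q,\cO(Z))$. In the tautological family this is $\cN^+\otimes\cO(-1)$.

(c) Fix $y\in C$, and let $x$ be the ample class of $y+C_{j-1}\subset C_j$. Since $h^0(\cO(2Z+y))=1$, the coboundary $\cO(2Z+y)|_y\to H^1(\cO(2Z))$ never vanishes. It defines a section $C_j\to\Pi^+$ along which $\lambda\equiv2x$. By \eqref{nef2} and \eqref{restrict} with $s=j+1$, the class $\kappa-2x$ is nef. \qed

\head{Construction of the Diagram} We now prove the first assertion of Theorem~\ref{B}, by induction on $j$. Assume the diagram has been built as far as $X_{j-1}$, so that $X_{j-1}$ is projective. Then $\Pi^-$ is a smooth closed subvariety of $X_{j-1}$.

A class in $H^1(\cO)$ lies in the span of $Z$ exactly when it dies in $H^1(\cO(Z))$. This says that its extension admits a map $q$ to $\cO(Z)$ with $q(\sigma)=1$. So $\Pi^-$ is the strict transform of $\Sigma_j$. Let $\pi:\widetilde X\to X_{j-1}$ blow it up. By Lemma~\ref{centers}(b), the exceptional divisor is $\Theta=\Pi^-\times_{C_j}\Pi^+$, with normal bundle $\cO(-1,-1)$.

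\medskip

{\it Step 1: a morphism $\rho:\widetilde X\to X_j$.} \'Etale locally on $X_{j-1}$, choose a family which is the tautological one along $\Pi^-$. Pull it back to $\widetilde X$, and form the elementary modification
$$\cF'=\ker\big(\cF\stackrel{q}{\to}\cO(\cZ)|_{C\times\Theta}\big)\otimes\cO(\Theta).$$
It contains $\cF$, hence $\sigma$. At a point of $\Theta$ it is an extension of $\cO(-Z)$ by $\cO(Z)$, with $\sigma=1\in H^0(\cO(Z))$.

Let $t$ be a local equation for $\Theta$. In frames adapted to $q$, the modification changes the transition matrices by
$$\begin{pmatrix}*&e\\te'&*\end{pmatrix}\mapsto\begin{pmatrix}*&te\\e'&*\end{pmatrix}.$$
So the new extension class is the normal vector to $\Pi^-$, viewed in $H^1(\cO(2Z))$. It is nonzero, so $(\cF',\sigma)$ is a family of $j$-stable pairs.

Two local choices of $(\cF,\sigma,q)$ are locally isomorphic, because automorphisms along $\Pi^-$ extend locally. So we get a morphism $\rho:\widetilde X\to X_j$. It is the identity on pairs off $\Theta$, and on $\Theta$ it is the projection to $\Pi^+$.

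\medskip

{\it Step 2: divisor classes.} The two pull-backs of $\xi-s\lambda$ differ by a multiple of $\Theta$. Evaluating on a line contracted by $\pi$, and using \eqref{restrict}, we find
$$\rho^*(\xi-s\lambda)=\pi^*(\xi-s\lambda)-(s-j)\Theta .$$
For $j=1$, the right side is $sH-(s-1)E$. So we may write $D_s$ for $\xi-s\lambda$ throughout.

Put $A=\pi^*D_j=\rho^*D_j$. By \eqref{nef2}, the classes $\pi^*D_{j-1}$, $A$ and $\rho^*D_{j+1}$ are nef. They span $N^1(\widetilde X)$. By Kleiman's criterion, their sum $3A-\Theta$ is ample.

\medskip

{\it Step 3: the variety $Y_j$.} By Fujita vanishing, there is an $i_0\ge1$ such that $H^1(mA-i_0\Theta)=0$ for all $m\ge3i_0$. On $\Theta$, the class $A$ is the pull-back of the ample class $\kappa$, and $-i\Theta$ is $\cO(i,i)$. So $H^1(\Theta,mA-i\Theta)=0$ for $0<i<i_0$ and $m\gg0$. Hence $H^1(mA-\Theta)=0$ for $m\gg0$, and all sections of $mA|_\Theta$ extend to $\widetilde X$.

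Since $3A-\Theta$ is ample, large multiples of $3A$ also embed $\widetilde X-\Theta$ and separate it from $\Theta$. So $A$ defines a contraction $\widetilde X\to Y_j$ which is an isomorphism off $\Theta$ and collapses $\Theta$ onto $C_j$. It factors through $X_{j-1}$.

\medskip

{\it Step 4: the variety $X_j$.} By the Fujiki--Nakano criterion \cite{FuN}, $\widetilde X$ is the blow-up of a compact complex manifold $X'$ along $\Pi^+$. (For $j=1$, take $X'=\widetilde X$.) The class $\rho^*D_{j+1}$ descends to $X'$. By \eqref{restrict}, it is ample on the fibers of $X'\to Y_j$, so $X'$ is projective.

The map $\rho$ is constant on the fibers of $\widetilde X\to X'$, so it descends to $X'\to X_j$. This morphism is bijective by Lemma~\ref{centers}, hence is an isomorphism. So $X_j$ is projective, of Picard number two. Finally, \eqref{nef2} and Kleiman's criterion show that $D_s$ is ample on $X_j$ for $j<s<j+1$. \qed

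\section{Eigenvalues, Pencils and K3 Surfaces.}
We continue to write $c=5(k+1)$. The analytic input is the following inequality of Arezzo, Ghigi and Loi, stated here for curves.

\begin{theorem}[\cite{AGL}, Theorem 1.1]\label{AGL}
Let $G$ be a globally generated bundle on $C$ of rank $r$, with $h=h^0(G)>r$. Suppose that its Gieseker point $\wedge^rH^0(G)\to H^0(\det G)$ is stable. Then every conformal metric on $C$ satisfies
$$\lambda_1\cdot\mbox{\rm Area}\le\frac{4\pi h}{r(h-r)}\deg G .$$
\end{theorem}

By the Hilbert--Mumford criterion, the Gieseker point is stable if every proper nonzero subspace $V'\subset H^0(G)$ generates a subsheaf of rank greater than $\frac rh\dim V'$.

\head{Proof of Theorem~\ref{B}(a)} Let $G$ be semistable of rank $r$ and slope $\mu\in[0,c]$. We may assume $h=h^0(G)>r$. For a nonzero subspace $V\subset H^0(G)$, let $G_V$ be the subsheaf it generates. Choose $V$ to minimize $\rk G_V/\dim V$, and of least dimension subject to this. Then $V=H^0(G_V)$, and Theorem~\ref{AGL} applies to $G_V$. Since $\lambda_1\cdot\mbox{Area}\ge8\pi c$, we get
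$$\mu\ge\mu(G_V)\ge2c\Big(1-\frac{\rk G_V}{\dim V}\Big)\ge2c\Big(1-\frac rh\Big).$$
Hence $h\le r/(1-\frac{\mu}{2c})\le r(1+\frac\mu c)$, which is $(*)_c$. \qed

\head{Proof of Theorem~\ref{B}(b)} The gonality is at least $2c^2$, so $g\ge2c^2$ too. Suppose $G$ violates $(*)_c$. Then the kernel of $H^0(G)\otimes\cO\to G$ has rank greater than $\deg G/c$ and degree at least $-\deg G$. So it contains a semistable subbundle $R$ of slope greater than $-c$.

Let $f_1,f_2$ be the fiber classes on $C\times C$, and let $\Delta$ be the diagonal. Evaluation of sections gives a nonzero map $p_1^*R\to p_2^*G(-\Delta)$. Restrict it to a general curve in any very ample linear series. Both pull-backs remain semistable there. Comparing slopes shows that $c(f_1+f_2)-\Delta$ is nonnegative on all ample classes. So it is pseudoeffective, and $(c+\frac12)(f_1+f_2)-\Delta$ is the class of an effective ${\bf Q}$-divisor.

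By hypothesis, each curve $T\subset C\times C$ is numerically a combination of fibers minus $m\Delta$, for some $m\in{\bf Z}$. Let $d_1\le d_2$ be the degrees of its two projections. Our ${\bf Q}$-divisor has $m=1$ and $d_1+d_2=2c-1$. So one of its components $T$ has $d_1+d_2\le(2c-1)m$, and in particular $m>0$. Adjunction and the Riemann--Hurwitz formula give
$$2d_1d_2-2gm^2=T^2\ge-(2g-2)d_1 .$$
Thus $gm^2<c^2m^2+gcm$. As $g\ge2c^2$, this gives $m\le2c-1$.

The correspondence $T+m\Delta$ induces the zero endomorphism of the Jacobian. So its fibers under either projection are linearly equivalent divisors on $C$, and they move. This gives a pencil of degree $d_1+m\le(c+\frac12)(2c-1)<2c^2$, a contradiction. \qed

\head{Proof of Theorem~\ref{C}} (a) Fix $\epsilon>0$. By \cite{WX} and \cite{LW}, the Weil--Petersson probability that a closed hyperbolic surface of genus $g$ has $\lambda_1>\frac3{16}-\epsilon$ tends to $1$ as $g\to\infty$. The area is $4\pi(g-1)$, and $\frac{10}{54}<\frac3{16}$. So for large $g$, Theorem~\ref{B}(a) applies with $k=\lfloor g/54\rfloor$ on a subset of ${\mathcal M}_g$ of positive measure.

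This subset contains a curve which lies on no proper subvariety defined over $\overline{\bf Q}$. A secant diagram is a finite collection of algebraic data, so the diagram of that curve spreads out. It follows that every curve in a dense Zariski open subset of ${\mathcal M}_g$ has one.

(b) Let $S\subset\proj^g$ be the K3 surface, with hyperplane section $C$, and put $L=\cO_S(C)$. Let $m=\lfloor\sqrt{2g-2}\rfloor\ge7$, and suppose $C$ has a diagram of length $k=m+2$. We have $L^2\ge4(k+1)+5$ and $\mbox{Pic}\,S={\bf Z}L$. So $L$ separates subschemes of length $k+2$, by \cite{BS}.

Project $S$ from a very general point $x\in S$ to the hyperplane $\proj^{g-1}$. The image of a general $y\in S$ is not in $\Sigma_k$. Otherwise $x$, $y$ and a divisor of degree $k$ on $C$ would be linearly dependent.

The class $D_{k+1/2}$ is ample on $X_k$, which contains $\proj^{g-1}-\Sigma_k$. So there is a hypersurface of degree $a$, with multiplicity at least $b$ along $C$, which misses the image of $y$ and has $a/(a-b)=k+\frac12$. Let $e$ be the exceptional curve on $\mbox{bl}(S,x)$. The projection is the identity on $C$. So the hypersurface pulls back to a divisor of class $a(L-e)$ which contains $bC$. Hence $L-(k+\frac12)e$ is ${\bf Q}$-effective.

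On the other hand, $L-me$ is nef, by Steffens' bound for Seshadri constants on surfaces of Picard number one \cite{St}. Intersecting the two classes gives $2g-2\ge m(m+\frac52)$. But $2g-2\le m^2+2m$ by the choice of $m$. \qed

\section{Log Flips and Effective Divisors.}

\begin{proposition}
In the diagrams of Theorems~\ref{A} and~\ref{B}, each step from $X_{j-1}$ to $X_j$ with $j\ge2$ is the log flip of a klt pair $(X_{j-1},\Delta_j)$.
\end{proposition}

\pf Let $e=\rk\cN_j^+$, which is the codimension of $\Pi_j^-$. Let $\ell^\pm$ be lines in the fibers of $\Pi_j^\pm$. Then $K\cdot\ell^-=e-j$ and $K\cdot\ell^+=j-e$.

Choose a general very ample divisor on $X_j$, of degree $m\ge e$ on $\ell^+$, and let $G$ be its strict transform on $X_{j-1}$. On the common blow-up it pulls back to $\pi^*G-m\Theta$, which is smooth and transverse to $\Theta$. Put $\Delta_j=\frac{e-1}mG$. The coefficient is less than $1$, and $\Theta$ has discrepancy $0$, so the pair is klt. Finally, $K+\Delta_j$ has degree $1-j<0$ on $\ell^-$, and its transform has degree $j-1>0$ on $\ell^+$. \qed

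\head{Proof of Corollary~\ref{D}} Let $f$ be a nonzero form of degree $a$ with multiplicity at least $b$ along $C\subset\proj^N$. The secant varieties of a curve have the expected dimensions, so $\Sigma_j=\proj^N$ for $j=\lceil(N+1)/2\rceil$. For general points $x_i$ on the cone over $C$, the polynomial $f(t_1x_1+\dots+t_jx_j)$ is therefore nonzero. It has degree at most $a-b$ in each $t_i$, so $a\le j(a-b)$. This gives $a/b\ge1+2/N$, and $N<3g$.

For the upper bound, let $k=\lfloor g/54\rfloor$. By Theorem~\ref{C}(a), some multiple $aH-bE$ of $D_{k+1/2}$ is effective for the general canonical curve. For large $g$ it satisfies $a/b\le1+55/g$. Effectivity means that the map
$$S^aH^0(K_C)\to S^{b-1}H^0(K_C)\otimes H^0((a-b+1)K_C),$$
which restricts the derivatives of order $b-1$ to the curve, has a kernel. This is a closed condition on ${\mathcal M}_g$, so it holds for every curve. The inclusion $H^0(K_C)\subset H^0(K_C+D)$ carries an element of the kernel to a form of the required kind on $|K_C+D|^*$. \qed

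\head{Final Remark} Three questions remain. We have not found the sharp constants in Theorem~\ref{C}(a) or Corollary~\ref{D}. We have not removed the hypothesis on the Jacobian from Theorem~\ref{B}(b). And for $n\ge3$, Theorem~\ref{A} shows that the simple flips stop at $X_3$, but it does not decide whether the chain continues through flips of a more complicated kind.

\end{document}
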